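\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\gtX}{\mathfrak X}
\newcommand{\gtU}{\mathfrak U}
\newcommand{\gtS}{\mathfrak S}
\newcommand{\gtp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\kc}{k^\circ}
\newcommand{\kcc}{k^{\circ\circ}}
\newcommand{\tilk}{\widetilde k}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[A short proof of height reduction]{A short proof of height reduction for local uniformization}
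\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Local uniformization, valuations, semistable formal models, Berkovich spaces.}

\begin{abstract}
Temkin proved that local uniformization of the adic points of a smooth non-archimedean space follows from local uniformization of its Berkovich points and log uniformization over the residue field. We give a short proof of this theorem in which a semistable chart is written down explicitly. It needs neither log smooth models nor the combinatorial semistable reduction theorem. The same computation reduces (log) uniformization on schemes to valuations of height one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

\subsubsection{Schemes}
Local uniformization asks for a blowing up that makes a scheme regular at the center of a given valuation. Zariski \cite{Zar} established it for varieties of characteristic zero, and Cossart and Piltant \cite{CP} for quasi-excellent threefolds. A valuation of larger height is composed of valuations of height one, so one expects height one to be the only essential case. Novacoski and Spivakovsky \cite{NS} proved this for several forms of the problem. Temkin \cite[\S2.3]{Tem} proved it also for log uniformization, where a given boundary and the exceptional divisor must together become a strict normal crossings (snc) divisor.

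\subsubsection{Analytic spaces}
For a smooth space over a non-archimedean field, valuations are replaced by adic points and regularity by semistability of a formal model. The points of height one are the Berkovich points. Uniformization is known after a quasi-\'etale covering \cite[Theorem~3.4.1]{Talt}. For the problem without coverings, the main theorem of \cite{Tem}, proved in \S3.4 there, reduces adic points to Berkovich points, provided that log uniformization holds over the algebraic closure of the residue field. We know of no other proof of that theorem.

Temkin's argument first produces a model with a chart of the form
\begin{equation}\label{oldeq}
t_0\cdots t_m(v_1\cdots v_e)^N=\pi
\end{equation}
for a large $N$. The chart is recognized by a criterion of log smoothness, which is proved with completed local rings and analytic fibers. It is then made semistable by the main combinatorial theorem of \cite{KKMS}.

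\subsection{Main results}

\subsubsection{Reduction to height one}
We reprove both main results of \cite{Tem}, see Theorems~\ref{schemeth} and~\ref{mainth}. In the analytic case we reach a semistable chart directly, so the models \eqref{oldeq}, the criterion of log smoothness and \cite{KKMS} all drop out. No result of \cite{Tem} or \cite{NS} is used. The proof works point by point: an adic point is uniformizable as soon as its generization of height one is, and its center can then be made strictly semistable.

\subsubsection{Overview of the paper}
Section~\ref{schemesec} treats schemes, and Section~\ref{ansec}, which borrows only definitions from it, treats analytic spaces. The heart of the paper is Lemma~\ref{formalkey}. In \S\ref{paramsec} we pass from a semistable center to one whose branches are defined Zariski locally. The proof in \cite{Tem} starts from a strictly semistable center, although its hypothesis provides only a semistable one. A reader who grants that starting point needs only Definition~\ref{paramdef} from \S\ref{paramsec}.

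\subsubsection{The method}
Let $\gtp$ be the center of the coarser valuation, and suppose that $t=(t_i)$ generates $\gtp$ generically. Then $a\gtp\subseteq(t)+\gtp^2$ for some $a\notin\gtp$. If we adjoin $\gtp/a$ and $t/a^2$ at the same time, this inclusion, divided by $a^2$, shows that the elements $t/a^2$ generate the new center. Log uniformization of the residual valuation lets us take $a=v^N$, where $v=v_1\cdots v_e$ is a product of coordinates on $V(\gtp)$. This settles the case of schemes.

In the analytic case $t_0\cdots t_m=\pi$, and dividing the $t_i$ by powers of $v$ is what leads to \eqref{oldeq}. We divide by \emph{constants} instead. Replace $a$ by a constant $c$ with $|c|$ slightly less than $1$, and choose constants $c_i$ slightly larger than the $t_i$ at the Berkovich point. The functions $T_0=t_0/(c_0v)$ and $T_i=t_i/c_i$, $i\ge1$, satisfy
\[
T_0\cdots T_mv_1\cdots v_e=\pi',
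\]
and $|\pi'|$ is as close to $1$ as we wish. So $v^N$ divides $\pi'^N$, which divides $c$. The constant $c$ therefore does the work of $v^N$, while $N$ never enters the equation.

\subsubsection{Sources}
The plan of uniformizing the two constituent valuations and then blowing up transversally is that of \cite{NS} and \cite{Tem}. Relations modulo $\gtp^2$ are used in \cite[\S3.1]{NS}. The fractions $t/a^2$, the notion of semistable parameters and the descent argument of Corollary~\ref{descent} come from \cite{Tem}. Rescaling by $a$ and $a^2$ is familiar from Newton's lemma and N\'eron's smoothening, and our analytic construction is close in spirit to Berthelot's fibration theorems for tubes \cite[\S1.3]{Ber}. Lemma~\ref{etalelem} is a formal version of the classical fact that a dominant unramified morphism of varieties with normal target is \'etale. In \S\ref{paramsec} we combine the usual barycentric blowing up with a monomial change of coordinates along a valuation, in the tradition of \cite{Zar}. The main new point is the choice of constants in Lemma~\ref{formalkey}.

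\subsection{Conventions}
A variety is an integral separated scheme of finite type over a field. Formal schemes are quasi-compact and quasi-separated. If $t$ is a tuple, then $(t)$ is the ideal it generates and $t/a$ is the tuple of the $t_i/a$. An empty product equals $1$.

\section{Local uniformization for schemes}\label{schemesec}

\subsection{Uniformizable valuations}

\subsubsection{Valuations}
Let $X$ be an integral noetherian scheme. A \emph{valuation on $X$} is a dominant morphism $\Spec(R)\to X$ with $R$ a valuation ring, and its \emph{center} is the image of the closed point. It lifts uniquely to each modification of $X$. Replacing $R$ by $R\cap k(X)$ changes none of the centers and does not increase the height. After this replacement the height is finite, by Abhyankar's inequality \cite[Theorem~1]{Abh}. We use the terminology of \cite[\S2.1]{Tem}.

\begin{defin}
A blowing up $f\colon X'=\Bl_W(X)\to X$ with $W\ne X$ \emph{desingularizes $X$ along $R$} if $X'$ is regular at the center of $R$. For a closed subset $D\subsetneq X$, it \emph{desingularizes $(X,D)$ along $R$} if in addition $D'=f^{-1}(D\cup W)$ is an snc divisor at that point. The valuation is \emph{uniformizable} if blowings up of the first kind are cofinal. It is \emph{log uniformizable} if those of the second kind are cofinal for every $D$.
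\end{defin}

\subsubsection{Composition}\label{compsec}
If $f$ is followed by the blowing up along $W'\subset X'$, the composite is a blowing up whose center has support $W\cup f(W')$, see \cite[Tag~080B]{Stacks}. Since $f$ is an isomorphism off $W$, the boundary attached to the composite is the preimage of $D'\cup W'$. Hence we may replace $(X,D)$ by $(X',D')$ when looking for a desingularization. For the same reason, cofinality follows once every blowing up of $X$, with any boundary, has one desingularization.

\subsection{Induction on height}

\subsubsection{The key lemma}
Let $A$ be a noetherian local domain dominated by a valuation ring $R$ of its fraction field, let $P\subset R$ be a prime ideal, and put $\gtp=P\cap A$.

\begin{lem}\label{keylem}
Assume that $A_\gtp$ is regular with regular parameters $t_1,\dots,t_n\in\gtp$, and that $A/\gtp$ is regular with regular parameters the images of $v_1,\dots,v_e\in A$. Let $a\in A\setminus\gtp$ satisfy $a\gtp\subseteq(t)+\gtp^2$. Let $A'$ be the local ring, at the center of $R$, of the blowing up along $(\gtp,a)\cdot(t,a^2)$, and put $T=t/a^2$. Then

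(i) $A'$ is regular with regular parameters $T_1,\dots,T_n,v_1,\dots,v_e$.

(ii) If $b\in A$ divides $a$, then every element of $b+\gtp$ is a unit multiple of $b$ in $A'$.
\end{lem}
\begin{proof}
The elements of $\gtp/a$ and $T$ lie in $PR_P=P$. So $A'$ is a localization of $A[\gtp/a,T]$ contained in $A_\gtp$, and its maximal ideal contains $T$ and $I=(\gtp/a)A'$. This gives (ii), because $\gtp\subseteq aI\subseteq bI$.

Dividing the assumed inclusion by $a^2$ gives $I\subseteq(T)+I^2$, so $I\subseteq(T)$ by Nakayama's lemma. Thus $A/\gtp\to A'/(T)$ is onto. It is injective because $(T)\subseteq\gtp A_\gtp$. Hence $(T)$ is a prime ideal with local ring $A_\gtp$ and quotient $A/\gtp$, and $\dim(A')\ge n+e$. Since the $n+e$ elements in (i) generate the maximal ideal, (i) follows.
\end{proof}

\subsection{The main theorem for schemes}
Quasi-excellence plays no role in the reduction, so we do not assume it.

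\begin{theor}\label{schemeth}
Let $\mathbf S$ be a class of noetherian schemes that contains all modifications and closed subschemes of its members. If all valuations of height one on integral members of $\mathbf S$ are uniformizable (resp.\ log uniformizable), then so are all valuations on integral members of $\mathbf S$.
\end{theor}
\begin{proof}
We begin with the logarithmic case. By \S\ref{compsec} it is enough to desingularize each pair $(X,D)$ once along each valuation ring $R$ of $k(X)$ centered on $X$. We induct on the height of $R$. Height zero is trivial and height one is the hypothesis, so let $P\subset R$ be a prime that is neither zero nor maximal. On the current model, $x$ and $\eta$ denote the centers of $R$ and $R_P$, $Y$ is the closure of $\eta$, $A=\cO_{X,x}$ and $\gtp=P\cap A$.

Step 1. \emph{The valuation $R_P$.} Blow up $D$, so that from now on $D$ supports a Cartier divisor. By induction we can desingularize $(X,D)$ along $R_P$. Write $D=V(h)$ at $x$. Clearing denominators, choose regular parameters $t_1,\dots,t_n\in\gtp$ of $A_\gtp$ such that $D\subseteq V(t_1\cdots t_n)$ at $\eta$. Then $h$ divides $b(t_1\cdots t_n)^r$ for some $b\in A\setminus\gtp$ and some $r$. The finite $A/\gtp$-module $M=\gtp/((t)+\gtp^2)$ vanishes at $\eta$. Let $E\subsetneq Y$ be the closure of the subset $\Supp(M)\cup V(b)$ of $\Spec(A/\gtp)$.

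Step 2. \emph{The valuation $R/P$.} By induction some $\Bl_W(Y)\to Y$ desingularizes $(Y,E)$ along $R/P$. Replace $X$ by $\Bl_W(X)$, keeping $t$, $h$ and $b$. This changes nothing off $W$ and replaces $Y$ by $\Bl_W(Y)$. Now $D=V(hw)$ at $x$, where $w$ is an equation of the exceptional divisor. There are $v_1,\dots,v_e\in A$ lifting regular parameters of $A/\gtp$ such that $v=v_1\cdots v_e$ vanishes on the preimage of $E\cup W$ in $\Spec(A/\gtp)$. Hence the new module $M$ is supported on $V(v)$, and modulo $\gtp$ both $b$ and $w$ are units times monomials in the $v_i$.

Step 3. \emph{End of proof.} Choose $N$ so that $a=v^N$ kills $M$ and is divisible by these two monomials. Extend the ideal of Lemma~\ref{keylem} to $X$ and blow it up. By (i) the new local ring is regular, and the new boundary is $V(hwa)$. By (ii) and the equalities $t_i=a^2T_i$, the element $hwa$ divides a monomial in the regular parameters $T_i,v_j$. So the boundary is snc.

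In the non-logarithmic case, the same two applications of the induction hypothesis make $A_\gtp$ and $A/\gtp$ regular. Lemma~\ref{keylem}(i) then applies with any $a\notin\gtp$ that kills $M$.
\end{proof}

\section{Local uniformization for non-archimedean spaces}\label{ansec}
Let $k$ be a field complete for a non-trivial non-archimedean absolute value, with valuation ring $\kc$, maximal ideal $\kcc$ and residue field $\tilk$. A \emph{pseudo-uniformizer} is a non-zero element of $\kcc$. Analytic spaces are strictly $k$-analytic Berkovich spaces.

\subsection{Uniformizable points}

\subsubsection{Models and centers}
A \emph{formal model} of an analytic space $X$ is an admissible (that is, flat and topologically finitely presented) formal $\kc$-scheme $\gtX$ with generic fiber $X$. Its closed fiber is $\gtX_s=\gtX\otimes\tilk$. For a $\kc$-algebra $A$ we write $A_s=A/\kcc A$ and $A_k=A\otimes k$.

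A point $z$ of the adic space $X^\ad$ has a unique generization $y\in X$ of height one. It is given by $y$ together with a valuation ring $R_z\supseteq\tilk$ of the residue field $\widetilde{\cH(y)}$. The inequality $|f(y)|<|g(y)|$ implies $|f(z)|<|g(z)|$. We call the specialization of a point in $\gtX$ its \emph{center}. If an open $\Spf(A)$ contains the center of $z$, then reduction at $y$ maps $A$ to $R_z$, and the centers of $y$ and $z$ are the preimages of the zero ideal and of the maximal ideal.

\subsubsection{Adjoining fractions}\label{adjsec}
Admissible blowings up are formal blowings up along finitely generated open ideals. They preserve the generic fiber, are stable under composition and flat base change, and extend from open formal subschemes, see \cite[\S2]{BL}.

Suppose that $\Spf(A)$ contains the center of $z$, that $f,g\in A$ generate an open ideal, and that $|f(z)|\le|g(z)|$. On the blowing up along $(f,g)$, the center of $z$ lies in the chart $\Spf(A')$, where $A'$ is the completion of $A[f/g]\subseteq A[1/g]$. We say that $A'$ is obtained by \emph{adjoining $f/g$}. It is flat over $\kc$, and $A'_s$ is generated over $A_s$ by $f/g$. If we repeatedly adjoin fractions and shrink to neighborhoods of the center, the result is open in an admissible blowing up of the original model.

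\subsubsection{Semistability}
For a pseudo-uniformizer $\pi$ put
\[
\gtS_{\pi,m,n}=\Spf\bigl(\kc\{T_0,\dots,T_m,S_1,\dots,S_n\}/(T_0\cdots T_m-\pi)\bigr),\qquad\gtS_{\pi,m}=\gtS_{\pi,m,0}.
\]
A model is \emph{semistable} (resp.\ \emph{strictly semistable}) at a point if an \'etale (resp.\ open) neighborhood of the point has a smooth morphism to some $\gtS_{\pi,m}$. The next definition is that of \cite[\S3.1]{Tem}. Rig-smooth means smooth at all rigid points, so smooth spaces are rig-smooth.

\begin{defin}
Let $X$ be rig-smooth. A point $z\in X^\ad$ is \emph{uniformizable} if every formal model $\gtX$ admits a finite separable extension $l/k$ and an admissible blowing up of $\gtX_l=\gtX\widehat\otimes_{\kc}l^\circ$ that is semistable at the center of some preimage of $z$.
\end{defin}

\subsubsection{Notation}
From now on $X$ is rig-smooth, $\gtX$ is a formal model, $z\in X^\ad$, and $y\in X$ is the generization of $z$. Their centers on the current model are denoted by $x$ and $\eta$, respectively. The connected component of $y$ in $X$ is equidimensional, and $d$ denotes its dimension.

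\subsection{A local criterion of semistability}

\subsubsection{Unramified charts}
To recognize a chart it is enough to look at generators on the closed fiber.

\begin{lem}\label{etalelem}
Let $\phi\colon\gtX\to\gtS_{\pi,m,n}$ be a morphism with $m+n=d$. If $\phi_s$ is unramified at $x$, then $\phi$ is \'etale at $x$.
\end{lem}
\begin{proof}
Write $\gtS_{\pi,m,n}=\Spf(C)$. We may assume that $\gtX=\Spf(A)$ with $A=C\{w_1,\dots,w_r\}/I$. As $\Omega_{A_s/C_s}$ vanishes at $x$, there are $f_1,\dots,f_r\in I$ such that $\delta=\det(\partial f_i/\partial w_j)$ does not vanish at $x$. The algebra $C\{w,\delta^{-1}\}/(f)$ is \'etale over $C$. Let $\Spf(B)$ be the connected component of its formal spectrum that contains $x$. After shrinking $\gtX$ we have a surjection $B\to A$, and we must show that it is injective.

Like $C$, the algebra $B$ is flat over $\kc$, has reduced closed fiber, and has regular generic fiber of pure dimension $d$. The residue norm of any element of $B_k$ is attained by a representative \cite[\S5.2.7]{BGR}. So a non-zero idempotent of $B_k$ has the form $b/c$ with $b\in B\setminus\kcc B$ and $c\in k^\times$. Since $b^2=cb$ and $B_s$ is reduced, $c\notin\kcc$. The idempotent therefore lies in $B$ and equals $1$. Thus $B_k$ is a domain, and its proper quotients have dimension less than $d$. But $\dim(A_k)\ge d$, because the affinoid domain defined by $A_k$ contains $y$. Hence $B_k=A_k$, and $B\to A$ is injective.
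\end{proof}

\subsubsection{Descent of the ground field}
Let $K$ be the completed algebraic closure of $k$, and let $z_K\in X_K^\ad$ be a preimage of $z$.

\begin{cor}\label{descent}
Suppose that on some admissible blowing up of $\gtX_K$, an open neighborhood of the center of $z_K$ has an \'etale morphism $\phi$ to $\gtS_{\pi,m,n}$ over $K^\circ$. Then, for some finite separable $l/k$, an admissible blowing up of $\gtX_l$ is strictly semistable at the center of the image of $z_K$.
\end{cor}
\begin{proof}
The separable closure of $k$ is dense in $K$. So, modulo any pseudo-uniformizer of $k$, the scheme $\gtX_K$ is the limit of the $\gtX_l$ with $l/k$ finite separable. By \cite[\S8]{EGA}, for large $l$ the ideal of the blowing up, and hence the blowing up itself, is defined over $l$. So is the neighborhood, which we take to be affine. Write it as $\Spf(A')$ with $A'=A\widehat\otimes_{l^\circ}K^\circ$.

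Enlarging $l$ and multiplying $T_0$ by a unit of $K^\circ$, we may assume that $\pi\in l$ and that there are $T'_1,\dots,T'_m,S'_1,\dots,S'_n\in A$ congruent to the $T_i,S_j$ modulo $\pi^2$. Then $T'_i\in T_i(1+\pi A')$, so $\theta=T'_1\cdots T'_m$ divides $\pi$ in $A'$. By faithful flatness $\theta$ divides $\pi$ in $A/\pi^2A$. It thus divides an element of $\pi(1+\pi A)$, and so divides $\pi$ in $A$. With $T'_0=\pi/\theta$, the tuple $(T',S')$ defines a morphism $\Spf(A)\to\gtS_{\pi,m,n}$ over $l^\circ$. Its closed fiber becomes $\phi_s$ over $\widetilde K$, so it is unramified, and Lemma~\ref{etalelem} applies.
\end{proof}

\subsection{Semistable parameters}\label{paramsec}
In this subsection $k$ is algebraically closed, so $|k^\times|$ is divisible and dense in $\RR_{>0}$.

\begin{defin}\label{paramdef}
Non-units $t_0,\dots,t_m\in\cO_{\gtX,\eta}$ are \emph{semistable parameters} at $\eta$ if their product is a pseudo-uniformizer and the subscheme $V(t_0,\dots,t_m)$ of $\gtX_s$ is smooth of dimension $d-m$ near $\eta$.
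\end{defin}

If $\gtX$ is strictly semistable at $\eta$, such parameters exist: take the coordinates of a chart and absorb those that are units into one that is not. If it is only semistable, monodromy may permute the coordinates, and we have to blow up first.

\subsubsection{Monomial coordinates}
We will use the following change of basis in a lattice.

\begin{lem}\label{latticelem}
Let $\Lambda\supseteq k^\times$ be an abelian group with $\Lambda/k^\times\cong\ZZ^m$, let $|\cdot|\colon\Lambda\to\RR_{>0}$ be a homomorphism extending the absolute value, and let $F\subset\Lambda$ be a finite set with $|f|\le1$ for all $f\in F$. Then there are $T_0,\dots,T_q,U_1,\dots,U_{m-q}\in\Lambda$ such that

(i) $T_1,\dots,T_q,U_1,\dots,U_{m-q}$ is a basis of $\Lambda/k^\times$, and $\pi'=T_0\cdots T_q$ lies in $k^\times$;

(ii) $|T_i|<1$ and $|U_j|=1$ for all $i,j$;

(iii) each $f\in F$ equals $cT^\alpha U^\beta$ with $c\in\kc$, $\alpha\in\NN^{q+1}$ and $\beta\in\ZZ^{m-q}$.
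\end{lem}
\begin{proof}
The group $\RR_{>0}/|k^\times|$ is torsion free, so the image of $\Lambda$ in it is free. Choose a basis as in (i) such that $T_1,\dots,T_q$ map to a basis of this image and $|U_j|=1$. Put $T_0=\pi'/(T_1\cdots T_q)$. Scaling $T_1,\dots,T_q$ by constants, we can choose $\pi'$ with $|\pi'|$ arbitrarily close to $1$ so that (ii) holds. Note that then $|\pi'|\le|T_i|<1$.

Write $f\in F$ as $cT_1^{\alpha_1}\cdots T_q^{\alpha_q}U^\beta$. The number $N=\sum|\alpha_i|$ does not depend on the scaling. If $N=0$, then $|c|=|f|\le1$. Otherwise $|f|\notin|k^\times|$, so $|f|<1$, and $|c|\le|f|\,|\pi'|^{-N}\le|\pi'|^N$ once $|\pi'|$ is close enough to $1$. The factor $\pi'^N=(T_0\cdots T_q)^N$ of $c$ then clears the negative exponents.
\end{proof}

\subsubsection{Removing the monodromy}
Sorting the coordinates by their size at $y$ makes the ideals they generate descend.

\begin{lem}\label{strictlem}
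If $\gtX$ is semistable at $\eta$, then some admissible blowing up of $\gtX$ has semistable parameters at the center of $y$.
\end{lem}
\begin{proof}
We apply \S\ref{adjsec} to the point $y$. After shrinking $\gtX$ there are an \'etale surjection $\gtU\to\gtX$ and a smooth morphism $(t_0,\dots,t_m)\colon\gtU\to\gtS_{\pi,m}$. Choose a preimage $y'$ of $y$ in the generic fiber of $\gtU$, and order the $t_i$ so that $|t_0(y')|\ge\dots\ge|t_m(y')|$. For $0\le r\le m+1$ let $\cJ_r\subseteq\cO_\gtU$ be generated by the products $t_{i_1}\cdots t_{i_r}$ with $i_1<\dots<i_r$. Each $\cJ_r$ contains $\pi$.

Step 1. \emph{The ideals $\cJ_r$ descend to $\gtX$.} Let $O$ be a local ring of the scheme $\gtU$ modulo $\pi$. Its minimal primes are the ideals $P_i=(\kcc,t_i)$, one for each non-unit $t_i$. The kernel of $O\to O_{P_i}$ contains $t_i$, since the other $t_j$ become units. It equals $t_iO$, because $O/t_iO$ is essentially smooth over $\kc/\pi\kc$ with integral closed fiber $O/P_i$. Indeed, in a flat local algebra essentially of finite presentation, a non-zero-divisor on the closed fiber is a non-zero-divisor \cite[Tag~046Z]{Stacks}. So the unordered list $t_0O,\dots,t_mO$ depends only on $O$ and $m$. The same holds on $\gtU\times_\gtX\gtU$ for each of its two charts. Hence the two pullbacks of $\cJ_r$ agree, and \'etale descent modulo $\pi$ gives a finitely generated open ideal of $\gtX$, again denoted $\cJ_r$.

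Step 2. \emph{The $t_i$ descend up to units.} Blow up $\gtX$ along $\cJ_1\cdots\cJ_m$. Let $g_r$ generate $\cJ_r$ at the center of $y$, with $g_0=1$ and $g_{m+1}=\pi$. The functions $\tau_r=g_{r+1}/g_r$ satisfy $\tau_0\cdots\tau_m=\pi$. On the pullback of the blowing up to $\gtU$, the ideal $\cJ_r$ is generated at the center of $y'$ by $t_0\cdots t_{r-1}$, which is its largest generator at $y'$. So each $\tau_r$ is a unit multiple of $t_r$ there. Near that point, the pullback is obtained from $\gtU$ by adjoining the fractions $t_{i_1}\cdots t_{i_r}/(t_0\cdots t_{r-1})$. Let $F$ consist of these fractions and the $t_i$.

Step 3. \emph{End of proof.} Let $\Lambda$ be the group of functions $ct^\alpha$, with $c\in k^\times$ and $\alpha\in\ZZ^{m+1}$, on the generic fiber of $\gtS_{\pi,m}$. Apply Lemma~\ref{latticelem} to $F\subset\Lambda$ with $|f|=|f(y')|$. Substituting $\tau$ for $t$ in the resulting monomials gives fractions $T_i(\tau)$ and $U_j(\tau)^{\pm1}$, and we adjoin them to the model of Step~2.

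Near the center of $y'$, the pullback of the new model is obtained from $\gtU$ by adjoining $F$, $T$ and $U^{\pm1}$. By (i) and (iii), adjoining these fractions to $\gtS_{\pi,m}$ gives
\[
\Spf\bigl(\kc\{T,U^{\pm1}\}/(T_0\cdots T_q-\pi')\bigr).
\]
By flat base change the pullback is smooth over this formal scheme, hence over $\gtS_{\pi',q}$. So $T_0,\dots,T_q$ are semistable parameters at the center of $y'$. The $T_i(\tau)$ are unit multiples of them and have product $\pi'$. As smoothness and dimension are \'etale local, the $T_i(\tau)$ are semistable parameters at the center of $y$.
\end{proof}

\subsection{Reduction to analytic points}

\subsubsection{The key lemma}
We now move from $\eta$ to $x$.

\begin{lem}\label{formalkey}
Assume that $k$ is algebraically closed, that valuations on $\tilk$-varieties of dimension at most $d$ are log uniformizable, and that $\gtX$ has semistable parameters at $\eta$. Then on some admissible blowing up of $\gtX$, an open neighborhood of the center of $z$ is \'etale over some $\gtS_{\pi',m',n}$.
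\end{lem}
\begin{proof}
We may assume that $\gtX=\Spf(A)$, and we modify $A$ by the operations of \S\ref{adjsec}. At each stage $\gtp=\{f\in A:|f(y)|<1\}$ is the prime of $\eta$, and $Y=\Spec(A/\gtp)$. Thus $A/\gtp$ is the image of $A$ in $\widetilde{\cH(y)}$, and $R_z$ is a valuation on $Y$ with center $x$. Let $t_0,\dots,t_m$ be the given parameters and let $\pi$ be their product.

Step 1. \emph{We may assume that $t_0,\dots,t_m\in A$.} The rings $A_\gtp$ and $\cO_{\gtX,\eta}$ agree modulo $\pi^2$, and changing $t_i$ modulo $\pi^2$ multiplies it by a unit. Clearing denominators, we may therefore multiply $t_1,\dots,t_m$ by units so that they lie in $A$. Now adjoin $t_0=\pi/(t_1\cdots t_m)$. This is allowed since $|t_0(y)|<1$. It changes nothing near $\eta$, where the ideal $(\pi,t_1\cdots t_m)$ is invertible.

Choose $s_1,\dots,s_n\in\gtp$ lifting regular parameters of $A_\gtp/(\kcc,t)$, and put $e=\dim(Y)$. Then $m+n+e=d$, and the finite $A/\gtp$-module
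\[
M=\gtp/\bigl((\kcc,t,s)+\gtp^2\bigr)
\]
vanishes at $\eta$.

Step 2. \emph{We may also assume that there are $v_1,\dots,v_e\in A\setminus\gtp$ such that $(v_1,\dots,v_e)\colon Y\to\mathbb A^e_{\tilk}$ is \'etale at $x$ and a power of $v=v_1\cdots v_e$ kills $M$.} Put $E=\Supp(M)$, and let $\Bl_W(Y)\to Y$ desingularize $(Y,E)$ along $R_z$. Lift generators of the ideal of $W$ to elements $f_i\in A$, numbered so that $|f_0(z)|$ is maximal. Then $|f_0(y)|=1$, because $W\neq Y$. Adjoin $\pi/f_0$ and then all the $f_i/f_0$. This replaces $Y$ by the $f_0$-chart of $\Bl_W(Y)$, and it does not change $\gtX$ where $f_0$ is invertible. So the new $M$ is supported on the preimage of $E\cup W$, which is snc at $x$.

Choose regular parameters of $\cO_{Y,x}$ that include equations of the components of this divisor, and add lifts of a separating transcendence basis of $k(x)/\tilk$. These are \'etale coordinates on $Y$ at $x$. After shrinking, they lift to the required $v_i$.

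Step 3. \emph{Choice of constants.} Since $A_s$ is noetherian, $\gtp=I+\kcc A$ for a finitely generated ideal $I=(g_1,\dots,g_r)$. By Step~2 there are $N\ge1$ and a pseudo-uniformizer $\varpi$ such that
\begin{equation}\label{releq}
v^NI\subseteq(\varpi,t,s)+I^2.
\end{equation}
Choose $c\in\kcc$ so that all of $\varpi,g_i,t_i,s_j$ have absolute value less than $|c|^2$ at $y$. Then choose $c_0,\dots,c_m\in k$ with $|t_i(y)|<|c_i|\le|c|^2$, and put $\pi'=\pi/(c_0\cdots c_m)$. We have $|\pi'|=\prod_i(|t_i(y)|/|c_i|)$. Since $|k^\times|$ is dense, we can take each $|c_i|$ so close to $|t_i(y)|$ that
\[
|c|<|\pi'|^N<1.
\]
Thus $c=\varepsilon\pi'^N$ with $\varepsilon\in\kcc$.

Step 4. \emph{The chart.} Let $A'$ be obtained from $A$ by adjoining
\[
T_0=\frac{t_0}{c_0v},\qquad T_i=\frac{t_i}{c_i}\ \ (1\le i\le m),\qquad S_j=\frac{s_j}{c^2},\qquad G_i=\frac{g_i}{c}.
\]
This is allowed: each fraction has absolute value less than $1$ at $y$, hence at $z$, and its numerator or denominator divides a pseudo-uniformizer. In $A'$ we have
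\[
T_0\cdots T_mv_1\cdots v_e=\pi',
\]
so $(T_0,\dots,T_m,v_1,\dots,v_e;S_1,\dots,S_n)$ defines a morphism $\phi\colon\Spf(A')\to\gtS_{\pi',m+e,n}$.

The right hand side of \eqref{releq} maps into $c^2A'$, so $v^NcG_i\in c^2A'$. Cancelling $c$ and using that $v$ divides $\pi'$, we get
\[
v^NG_i\in cA'=\varepsilon\pi'^NA'\subseteq\varepsilon v^NA'.
\]
As a divisor of $\pi'$, the element $v$ is not a zero divisor, so $G_i\in\varepsilon A'$. Therefore the $G_i$ vanish in $A'_s$, and so does $\gtp$, since $g_i=cG_i$. It follows that $A'_s$ is a quotient of the polynomial ring $(A/\gtp)[T,S]$. In other words, $\Spec(A'_s)$ is a closed subscheme of $Y\times\mathbb A^{m+1+n}$. Since $v_1,\dots,v_e$ are \'etale coordinates on $Y$ at $x$, the morphism $\phi_s$ is unramified at every point over $x$. As $(m+e)+n=d$, Lemma~\ref{etalelem} shows that $\phi$ is \'etale at the center of $z$.
\end{proof}

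\subsubsection{The main theorem}
It remains to put the pieces together.

\begin{theor}\label{mainth}
Let $X$ be a rig-smooth strictly $k$-analytic space, and assume that all valuations on $\tilk^a$-varieties of dimension at most $\dim(X)$ are log uniformizable. If every point of $X$ is uniformizable, then so is every point of $X^\ad$.

More precisely, $z\in X^\ad$ is uniformizable whenever its generization $y\in X$ is, and the center of a preimage of $z$ can be made strictly semistable.
\end{theor}
\begin{proof}
Fix a formal model $\gtX$, and let $K$ be the completed algebraic closure of $k$, so that $\widetilde K=\tilk^a$. Uniformizing $y$ and extending scalars, we obtain a preimage $y_K\in X_K$ of $y$ and an admissible blowing up of $\gtX_K$ that is semistable at the center of $y_K$. Extend $R_z$ to a valuation ring of $\widetilde{\cH(y_K)}$. The extension contains $\widetilde K$, which is algebraic over $\tilk$, so it defines a preimage $z_K$ of $z$ with generization $y_K$.

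By Lemma~\ref{strictlem}, a further blowing up has semistable parameters at the center of $y_K$. By Lemma~\ref{formalkey}, one more blowing up has an \'etale chart at the center of $z_K$. Corollary~\ref{descent} descends the result to a finite separable extension of $k$.
\end{proof}

\end{document}
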